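# A Farey Tail for Structure Constants in Warped CFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an expansion with a bounded remainder for the heavy-heavy-light structure constants of warped conformal field theories (WCFTs) at negative level. Fix the angular momentum and average smoothly over an energy window of width $\delta$ around $\Delta$. The sum of structure constants is then a finite sum over light states and $SL(2,\mathbb Z)$ black holes, up to an error $\Delta^{O(1)}\exp O(\sqrt{\Delta/\delta})$. No positivity is needed. The formula of Song and Xu is the leading approximation to one term of this sum. We establish it in windows of order one, compute its corrections, and determine which light state enters it. One hypothesis has to be changed: we show that a modular covariant canonical trace with $L_0$ bounded below admits only bounded real charges, and we impose covariance in the charge basis instead. The expansion also holds in ordinary CFT$_2$.

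## 1 Introduction

Warped CFTs have one Virasoro and one $U(1)$ Kac-Moody algebra [2, 3]. At negative level $k$ they are conjectured to describe AdS$_3$ gravity with Compère-Song-Strominger boundary conditions [4]. Song and Xu [1] tested this duality with the mean diagonal matrix element of a neutral primary $\mathcal O$ of weight $h$, following the CFT$_2$ analysis of Kraus and Maloney [5]. For states with $L_0$ eigenvalue $E_L$, charge $Q$ and $E=E_L-Q^2/k$, they found

$$
\mathcal C^{\rm SX}_{\mathcal O}=(-i)^h\langle\chi|\mathcal O|\chi\rangle\sqrt{\frac{E_\chi}{E_{vac}}}\left(\frac{E}{-E_\chi}\right)^{h/2}
e^{4\pi\sqrt E\,(\sqrt{-E_\chi}-\sqrt{-E_{vac}})-\frac{4\pi i}{k}(Q_\chi-Q_{vac})Q},\tag{1.1}
$$

where $\chi$ is the lightest state coupling to $\mathcal O$. They matched it to a tadpole diagram on the BTZ black hole. The derivation is a saddle point estimate, which specifies neither the average nor the error.

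Related formulas are known for charged CFTs [6] and for Virasoro primaries [7]. Rigorous results for the density of states use positivity and give its leading growth, in windows of order one [8], at fixed spin [9], and at large spin [10]. Structure constants have no definite sign. For them Pal [11] proved lower bounds on the averaged magnitude, assuming polynomial growth and a one-sided bound.

Subleading terms are expected from the other $SL(2,\mathbb Z)$ images of the light states, as in the holomorphic Farey tail [12]. Non-holomorphic densities of this type were constructed in [13, 14]. However, the light states do not determine the heavy spectrum [14]. To our knowledge, the difference between such a sum and the true discrete data has not been bounded.

In this paper we bound that difference. There are three results.

- At every fixed spin, the averaged structure constants equal a finite Kloosterman-Bessel sum over light states, with error $\Delta^{O(1)}\exp O(\sqrt{\Delta/\delta})$ (Theorem 1).
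- The assumptions used in [1] exclude the large real charges for which (1.1) is intended (Proposition 3).
- With modular covariance imposed in the charge basis, (1.1) is the leading term of a controlled expansion (Theorem 4). The state $\chi$ is the one of least worldline action, which need not have the least $L_0$.

The proof combines the band-limited windows of [8, 9] with the Hardy-Ramanujan dissection [15]. Two difficulties are absent from the holomorphic case: the left and right moduli approach different real points, and there are infinitely many light states. We handle both by comparing the two dual temperatures on each arc.

Section 2 describes the bulk diagrams. Section 3 proves the expansion and applies it to CFT$_2$. Section 4 treats modular covariance at negative level, and section 5 gives the WCFT result. Two estimates are placed in appendices. Throughout, $e(x)=e^{2\pi ix}$, and a bar does not denote complex conjugation.

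## 2 Tadpole diagrams on $SL(2,\mathbb Z)$ black holes

This section is semiclassical. It interprets the expansion and is not used in any proof.

Consider the BTZ metric

$$
ds^2=\ell^2\Big(T_u^2du^2+2\rho\,du\,dv+T_v^2dv^2+\frac{d\rho^2}{4(\rho^2-T_u^2T_v^2)}\Big),
$$

with charges $E=\ell T_u^2/4G$, $\bar E=\ell T_v^2/4G$ and entropy $S_{BH}=\pi\ell(T_u+T_v)/2G$. We take two results from [1]. A probe of mass $m_{\mathcal O}$ and spin $s_{\mathcal O}$ running from the boundary to the horizon contributes $T_u^{(\ell m_{\mathcal O}+s_{\mathcal O})/2}T_v^{(\ell m_{\mathcal O}-s_{\mathcal O})/2}$. A particle $\chi$ circling the horizon has action

$$
S_\chi=2\pi(\ell m_\chi+s_\chi)T_u+2\pi(\ell m_\chi-s_\chi)T_v .
$$

When $m_\chi,s_\chi$ are expressed through the charges $E_\chi,\bar E_\chi<0$ of the backreacted conical defect, this becomes

$$
S_{BH}-S_\chi=4\pi\sqrt{-E_\chi E}+4\pi\sqrt{-\bar E_\chi\bar E}.\tag{2.1}
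$$

Now keep the metric and change the filling of the boundary torus, as in [12, 16]. In the $(u,v)$ plane, the spatial cycle is $\mathbf e_1=(2\pi,2\pi)$ and the contractible cycle is $\mathbf e_c=(i\pi/T_u,-i\pi/T_v)$. For coprime $n,d$, let the torus be generated by $\mathbf e_1,\mathbf e_2$ with $\mathbf e_c=n\mathbf e_2+d\mathbf e_1$. If $dd'\equiv1\pmod n$, another basis consists of $\mathbf e_c$ and $(\mathbf e_1-d'\mathbf e_c)/n$.

The closed geodesic at the core is therefore $1/n$ of the BTZ horizon, glued with a rotation by $2\pi d'/n$. The entropy and the worldline action are both divided by $n$, and the rotation supplies a phase. The radial propagator is local and does not change. Including the weight of the geometry, the tadpole is

$$
\langle\chi|\mathcal O|\chi\rangle\;T_u^{\frac{\ell m_{\mathcal O}+s_{\mathcal O}}2}T_v^{\frac{\ell m_{\mathcal O}-s_{\mathcal O}}2}\;e^{(S_{BH}-S_\chi)/n}\times\text{phase}.\tag{2.2}
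$$

The diagram of [1] is the case $n=1$.

## 3 Structure constants in AdS$_3$/CFT$_2$ at fixed spin

### 3.1 The expansion and its remainder

We work with general weights, so that the result can be reused in section 5. For $\tau,\sigma$ in the upper half plane, let

$$
F(\tau,\sigma)=\sum_iC_i\,e(\tau E_i+\sigma\bar E_i),\qquad \Delta_i=E_i+\bar E_i,\qquad J_i=E_i-\bar E_i .
$$

The sum is over distinct levels, and $C_i\in\mathbb C$. We make three assumptions.

**(A1)** $E_i,\bar E_i\ge-a$ for some $a\geq1$, and $J_i\in\mathbb Z+\alpha$ for some real $\alpha$.

**(A2)** For each $X\ge0$, finitely many levels have $\Delta_i\le X$, and $\sum_{\Delta_i\le X}|C_i|\le Ae^{A\sqrt X}$.

**(A3)** $F(\tau,\sigma)=\omega\,(-i\tau)^{-w}(-i\sigma)^{-\bar w}F(-1/\tau,-1/\sigma)$, with $w,\bar w$ real and $|\omega|=1$.

In a CFT$_2$, $E_i$ and $\bar E_i$ are the cylinder energies and $C_i$ is the trace of $\mathcal O$ on a level. Then $(w,\bar w)=(h,\bar h)$ and $\omega=i^{\bar h-h}$. Given Cardy growth, (A2) holds whenever the diagonal matrix elements are at most $e^{O(\sqrt{\Delta_i})}$.

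By (A1), $F(\tau+1,\sigma-1)=e(\alpha)F(\tau,\sigma)$. This and (A3) generate the modular group. For coprime $0\le d<n$, choose $0\le d'<n$ with $dd'\equiv1\pmod n$. Then for ${\rm Re}\,s,\ {\rm Re}\,\bar s>0$,

$$
F\Big(-\frac dn+is,\ \frac dn+i\bar s\Big)=\nu_{n,d}\,(ns)^{-w}(n\bar s)^{-\bar w}\,F\Big(\frac{d'}n+\frac i{n^2s},\ -\frac{d'}n+\frac i{n^2\bar s}\Big),\tag{3.1}
$$

where $\nu_{n,d}$ is a constant phase. The associated Kloosterman sum is

$$
{\rm Kl}_n(J,J')=\sum_{d}\nu_{n,d}\;e\Big(\frac{dJ+d'J'}n\Big),\qquad {\rm Kl}_1=\omega,\qquad |{\rm Kl}_n|\le n .
$$

We also need the kernel

$$
\begin{aligned}
K^{(n)}_w(E;E')&=\frac{(2\pi)^wE^{w-1}}{n^w}\sum_{m\ge0}\frac{(-4\pi^2EE'/n^2)^m}{m!\,\Gamma(w+m)}\\
&=\frac{2\pi}n\Big(\frac E{-E'}\Big)^{\frac{w-1}2}I_{w-1}\Big(\frac{4\pi}n\sqrt{-EE'}\Big).
\end{aligned}\tag{3.2}
$$

The series defines it for all real $E'$. For ${\rm Re}\,w>0$, termwise integration gives

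$$
\int_0^\infty dE\,e^{-2\pi sE}K_w^{(n)}(E;E')=(ns)^{-w}e^{-2\pi E'/n^2s}.\tag{3.3}
$$

To define the average, take $\varphi(x)=\int_{-1}^1\hat\varphi(t)e(tx)\,dt$ with $\hat\varphi$ integrable. For $4\le\delta\le\Delta$, set

$$
\lambda=\sqrt{\Delta/\delta},\qquad y=\frac1{\delta\lambda},\qquad W(\Delta')=e^{-2\pi y(\Delta'-\Delta)}\,\varphi\Big(\frac{\Delta'-\Delta}\delta\Big).
$$

The exponential factor changes by only $O(1/\lambda)$ across the width $\delta$. The quantity of interest and its tadpole approximants are

$$
\Sigma(J,\Delta)=\sum_{i:\,J_i=J}C_i\,W(\Delta_i),
$$

$$
\mathcal T_j^{(n)}=\frac12\int_{|J|}^\infty d\Delta'\,W(\Delta')\,K_w^{(n)}\Big(\frac{\Delta'+J}2;E_j\Big)K^{(n)}_{\bar w}\Big(\frac{\Delta'-J}2;\bar E_j\Big).\tag{3.4}
$$

For small weights the lower endpoint in (3.4) needs a prescription. We shift $(w,\bar w)\to(w+\zeta,\bar w+\zeta)$, continue from large ${\rm Re}\,\zeta$, and take the constant term at $\zeta=0$. A pole can occur there only if $J=0$.

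**Theorem 1.** *Assume (A1)–(A3). Let $N=\lfloor\sqrt\delta/2\rfloor$, and let $\mathcal L$ be the finite set of levels with $\min(E_j,\bar E_j)<0$ and $\Delta_j\le20a\lambda^2$. For all $J\in\mathbb Z+\alpha$ and $4\le\delta\le\Delta$,*

$$
\Big|\,\Sigma(J,\Delta)-\sum_{n=1}^N\sum_{j\in\mathcal L}C_j\,{\rm Kl}_n(J,J_j)\,\mathcal T^{(n)}_j\Big|\le\Delta^{M}e^{M\sqrt{\Delta/\delta}},\tag{3.5}
$$

*where $M$ depends only on $a,A,\alpha,w,\bar w$ and $\|\hat\varphi\|_1$.*

**Proof.** Since $y\Delta=\lambda$ and the series for $F$ converges absolutely,

$$
\Sigma=e^{2\pi\lambda}\int_{|t|\le1/\delta}dt\;\delta\hat\varphi(\delta t)\,e(-t\Delta)\int_0^1dx\;e(-xJ)\,F(x+t+iy,\,-x+t+iy).\tag{3.6}
$$

An error in the $x$ integral that is uniform in $t$ is thus multiplied by at most $e^{2\pi\lambda}\|\hat\varphi\|_1$.

*Dissection.* The integrand has period one in $x$. Cut a period at the mediants of the Farey fractions of order $N$. Neighbouring denominators obey $N<n+n'\le2N$. Hence the arc around $-d/n$ is

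$$
x=-\frac dn+\theta,\qquad-\theta_-\le\theta\le\theta_+,\qquad\frac1{2nN}\le\theta_\pm\le\frac1{nN}.
$$

Our choice of $N$ gives

$$
y,\ |t|\le\frac1\delta\le\frac1{4nN},\qquad N^2\ge\frac\delta{16}.\tag{3.7}
$$

On this arc apply (3.1) with $s=y-i(t+\theta)$ and $\bar s=y-i(t-\theta)$. The integrand becomes

$$
\nu_{n,d}\sum_jC_j\,e\Big(\frac{dJ+d'J_j}n\Big)\,e(-\theta J)\,G_j,\qquad
G_j=(ns)^{-w}(n\bar s)^{-\bar w}\exp\Big(-\frac{2\pi E_j}{n^2s}-\frac{2\pi\bar E_j}{n^2\bar s}\Big).\tag{3.8}
$$

*The two dual temperatures.* Put

$$
\mu={\rm Re}\frac1{n^2s}=\frac y{n^2|s|^2},\qquad\bar\mu=\frac y{n^2|\bar s|^2},\qquad\mu_*=\min(\mu,\bar\mu).
$$

By (3.7), both $|s|^2$ and $|\bar s|^2$ are at most $2/(nN)^2$ on the arc. Therefore

$$
\mu_*\ge\frac{yN^2}2\ge\frac1{32\lambda}.\tag{3.9}
$$

Next, $\bar s$ differs from the complex conjugate of $s$ by $2it$, and $|t|\le\lambda y\le\lambda|s|$. So $|\bar s|\le3\lambda|s|$, and likewise $|s|\le3\lambda|\bar s|$. It follows that

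$$
\mu+\bar\mu\le10\lambda^2\mu_*.\tag{3.10}
$$

*Truncation.* Since $E_j+a$ and $\bar E_j+a$ are non-negative, (3.10) gives

$$
\mu E_j+\bar\mu\bar E_j\ \ge\ \mu_*(\Delta_j+2a)-a(\mu+\bar\mu)\ \ge\ \mu_*(\Delta_j-10a\lambda^2).
$$

For $\Delta_j>20a\lambda^2$ this is at least $\mu_*\Delta_j/2$. If instead $E_j,\bar E_j\ge0$, the left side is at least $\mu_*\Delta_j$. In view of (3.9), every $j\notin\mathcal L$ satisfies

$$
\mu E_j+\bar\mu\bar E_j\ge\frac{\Delta_j}{64\lambda}\geq0 .
$$

The powers in $G_j$ are $\Delta^{O(1)}$, because $1/\Delta\le|ns|,|n\bar s|\le2$. Using (A2),

$$
\sum_{j\notin\mathcal L}|C_jG_j|\le\Delta^{O(1)}\sum_{m\ge0}e^{A\sqrt{m+1}-\pi m/32\lambda}\le\Delta^{O(1)}e^{O(\lambda)}.
$$

The arcs have total length one, so these levels contribute only to the remainder.

*Completion of the arcs.* For $j\in\mathcal L$ we extend the $\theta$ integral to the real line. Appendix A shows that, with the prescription below (3.4), this changes it by $\Delta^{O(1)}$. There are at most $N^2\le\Delta$ arcs, and $\sum_{\mathcal L}|C_j|\le e^{O(\lambda)}$ by (A2). The total change again fits in the remainder.

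It remains to evaluate the completed integral, which we may do at large ${\rm Re}\,\zeta$. By (3.3),

$$
G_j=\int_0^\infty\!\!\int_0^\infty dE\,d\bar E\;K_w^{(n)}(E;E_j)K_{\bar w}^{(n)}(\bar E;\bar E_j)\,e^{-2\pi(y-it)(E+\bar E)}\,e\big(\theta(E-\bar E)\big).
$$

Fourier inversion in $\theta$ sets $E-\bar E=J$. The $t$ integral in (3.6) then rebuilds $W$ and gives $\mathcal T_j^{(n)}$. The sum over $d$ of the phases in (3.8) is ${\rm Kl}_n(J,J_j)$. ∎

The theorem is uniform in the spin, and it allows infinite families of states with only one negative energy. If no level with $\min(E_j,\bar E_j)<0$ couples to $\mathcal O$, it bounds $\Sigma$ by the remainder alone.

### 3.2 The leading term

We now choose a localized window. Fix $\frac12<\kappa<1$, and let $\varphi$ be even and non-negative, with

$$
\int\varphi=1,\qquad|\varphi^{(l)}(x)|\le c_l\,e^{-|x|^\kappa}\quad(l\ge0).\tag{3.11}
$$

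For example, take $\varphi\propto\psi^2$, where $\hat\psi$ is a real even bump on $[-\frac12,\frac12]$ of Gevrey order below $1/\kappa$. Fix also $\gamma>0$ with $\kappa(1-\gamma)>\frac12$. Any $\gamma<\frac12$ can be reached in this way.

Write $E=(\Delta+J)/2$ and $\bar E=(\Delta-J)/2$. Let $\Delta\to\infty$ with $E/\bar E$ in a compact subset of $(0,\infty)$. With $x_+=\max(x,0)$, define

$$
\Lambda_j=4\pi\sqrt{(-E_j)_+E}+4\pi\sqrt{(-\bar E_j)_+\bar E}.\tag{3.12}
$$

Call a level $\chi$ *dominant* if $C_\chi\ne0$, both $E_\chi$ and $\bar E_\chi$ are negative, and there is a $g>0$ such that $\Lambda_j\le\Lambda_\chi-g\sqrt\Delta$ for all other levels with $C_j\ne0$. Decreasing $g$, we may also assume $g\sqrt\Delta\le\Lambda_\chi/2$.

**Corollary 2.** *If $\chi$ is dominant, there is a constant $\delta_0$ such that, for $\delta_0\le\delta\le\Delta^\gamma$,*

$$
\Sigma=\omega\,C_\chi\mathcal T_\chi^{(1)}\big[1+O(e^{-g\sqrt\Delta/2})\big]
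=\frac\delta2\,\omega\,C_\chi\,K_w^{(1)}(E;E_\chi)K_{\bar w}^{(1)}(\bar E;\bar E_\chi)\big[1+O(\delta^2/\Delta)\big].\tag{3.13}
$$

The proof is in appendix B. A width of order one is the smallest possible in general. For $F=\mathsf j(\tau)\mathsf j(\sigma)$, with $\mathsf j$ the Klein invariant, the levels of a given spin are spaced by 2, and a much narrower window cannot see a smooth density.

Dominance is easy to check. Only finitely many levels have both energies negative. All others have $\Lambda_j\le4\pi\sqrt{a\max(E,\bar E)}$. If one of the former exceeds this bound, a dominant level exists away from finitely many values of $E/\bar E$. Also, a level with both energies negative is always dominant if it minimizes both among the levels with $C_j\neq0$. This applies to the vacuum when $\mathcal O$ is the identity.

### 3.3 Matching with AdS$_3$/CFT$_2$

For $E'<0$ and large $E$,

$$
K_w^{(n)}(E;E')\simeq\frac{1}{\sqrt{2n}}\,E^{\frac w2-\frac34}(-E')^{\frac14-\frac w2}\,e^{\frac{4\pi}n\sqrt{-EE'}}.\tag{3.14}
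$$

Divide (3.13) by the same expression for the identity. This proves the CFT$_2$ formula of [1, 5] at fixed spin, and supplies the prefactor $(E_\chi\bar E_\chi/E_{vac}\bar E_{vac})^{1/4}$.

The other terms of (3.5) with $E_j,\bar E_j<0$ have the form (2.2). By (2.1), their exponent is $\Lambda_j/n=(S_{BH}-S_j)/n$. The weights of $\mathcal O$ contribute $E^{h/2}\bar E^{\bar h/2}\propto T_u^hT_v^{\bar h}$ for every $n$. For $\delta=\Delta^\gamma$ the remainder is $\exp O(\Delta^{(1-\gamma)/2})$, which is smaller than $e^{\Lambda_j/n}$ for every fixed $n$ and $j$. The expansion therefore resolves each of these black holes.

## 4 Modular covariance at negative level

### 4.1 The canonical trace

The derivation in [1] starts from $Z(\beta,\bar\beta)={\rm Tr}\,e^{-\beta L_0+\bar\beta P_0}$ and its one-point analogue. It assumes that $L_0$ is bounded below and that

$$
Z(\beta,\bar\beta)=e^{k\bar\beta^2/4\beta}\,Z\big(4\pi^2/\beta,\,-2\pi i\bar\beta/\beta\big).\tag{4.1}
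$$

For $k<0$, covariance with positive norm primaries requires some imaginary charges [17]. The use of this ensemble in holography was questioned in [18]. The following bound makes the difficulty precise.

**Proposition 3.** *Let $k<0$. Suppose that multiplicities are non-negative, that each charge is real or imaginary, and that $E_L\ge-b$ and $E_L-Q^2/k\ge-a$ with $a,b\ge0$. Suppose $Z$ converges absolutely for $\beta>0$, $\bar\beta\in\mathbb C$ and obeys (4.1). Then every real charge satisfies $-Q^2/k\le b$.*

**Proof.** Let $Z_0=Z(2\pi,0)$. For real $\xi$, (4.1) reads $Z(2\pi,\xi)=e^{-|k|\xi^2/8\pi}Z(2\pi,-i\xi)$. On the left, real charges give positive terms and imaginary charges give at most $Z_0$ in modulus. On the right, real charges give at most $Z_0$. Hence any state of real charge obeys

$$
e^{-2\pi E_L+\xi Q}\le2Z_0+e^{-|k|\xi^2/8\pi}\sum_{Q_i\in i\mathbb R}e^{-2\pi E_{L,i}+|\xi Q_i|}.\tag{4.2}
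$$

In the last sum, $E_{L,i}\ge|Q_i|^2/|k|-a$. For $0<\epsilon<2\pi$, completing the square gives

$$
-(2\pi-\epsilon)E_{L,i}+|\xi Q_i|\le2\pi a+\frac{|k|\xi^2}{4(2\pi-\epsilon)} .
$$

The remaining factors $e^{-\epsilon E_{L,i}}$ sum to at most

$$
Z(\epsilon,0)=Z(4\pi^2/\epsilon,0)\le e^{4\pi^2b/\epsilon}Z_0 .
$$

Put $\epsilon=m/|\xi|$ with $m>0$, and send $|\xi|\to\infty$ with $\xi Q\geq0$. Comparing growth rates in (4.2),

$$
|Q|\le\frac{|k|\,m}{16\pi^2}+\frac{4\pi^2b}m .
$$

The infimum over $m$ is $\sqrt{|k|b}$. ∎

Thus these assumptions leave no states with large real $-Q$, which is the regime of (1.1). If conformal weights are non-negative, they give $-Q^2/k\le c/24$. The bulk shows the same obstruction: $E_L$ is the angular momentum of the black hole, which is unbounded below.

### 4.2 Covariance in the charge basis

Set

$$
p=\frac Q{\sqrt{-k}},\qquad E=E_L+p^2,\qquad\bar E=p^2,\qquad J=E_L .
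$$

On BTZ these agree with the charges of section 2. Let $i$ now label states, and put $C_i=\langle i|\mathcal O|i\rangle$.

In [1] the charge is fixed by a Gaussian integral over $\bar\beta$. Applied formally to all states, rather than to $\chi$ alone, that integral turns the modular transformation into

$$
\sum_iC_i\,e(\tau E_i)\,\delta(p-p_i)=\sqrt2\,(-i)^h(-i\tau)^{\frac12-h}\sum_jC_j\,e(-E_j/\tau)\,e^{4\pi ipp_j}.\tag{4.3}
$$

An overall phase, independent of $\mathcal O$, depends on the contour. We have fixed it so that the density of states is positive.

Equation (4.3) has a meaning even when the canonical trace diverges. Test it against $e(\sigma p^2+zp)$ with ${\rm Im}\,\sigma>0$, and define

$$
\mathcal F(\tau,\sigma,z)=\sum_iC_i\,e(\tau E_i+\sigma p_i^2+zp_i).
$$

The result is

$$
\mathcal F(\tau,\sigma,z)=(-i)^h(-i\tau)^{\frac12-h}(-i\sigma)^{-\frac12}\,e\Big(-\frac{z^2}{4\sigma}\Big)\,\mathcal F\Big(-\frac1\tau,-\frac1\sigma,-\frac z\sigma\Big).\tag{4.4}
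$$

**We take (4.4) as the statement of modular covariance at negative level.** It is a hypothesis, replacing the canonical law assumed in [1]. It reduces to that law, up to the constant phase, at the formal value $\sigma=-\tau$. At $z=0$, $\mathcal F$ is a trace in the quadratic ensemble of [3]. The transformation is of the type obeyed by skew-holomorphic Jacobi forms [19].

This hypothesis is compatible with an imaginary vacuum charge and unbounded real charges. Let $\Theta(\tau,\sigma)$ be the momentum-winding sum of a compact boson, which has weights $(\frac12,\frac12)$. Take

$$
\mathcal F(\tau,\sigma,0)=2f(\tau)\,\mathsf j(\sigma)\,\Theta(\tau,\sigma)/\eta(\tau)^2,
$$

and divide each term equally between $p=\pm\sqrt{\bar E}$. Choose $f=\mathsf j^2$ for the identity, and $f=E_4\,\mathsf j$ for $h=4$, with $E_4$ the Eisenstein series. Then (4.4) holds at $z=0$. Both sides are even in $z$ and solve $\partial_z^2\mathcal F=2\pi i\,\partial_\sigma\mathcal F$, so it holds for all $z$. The multiplicities are positive integers. These are consistent spectral data, although we do not construct a field theory from them.

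## 5 Structure constants in AdS$_3$/WCFT

### 5.1 Torus one-point functions

Assume that each $p_i$ is real or imaginary. Assume also (A1), (A2) and (4.4), both for $\mathcal O$ and for the identity, with the sum in (A2) taken over states.

Applying (4.4) twice gives $\mathcal F(\tau,\sigma,z)=e^{-i\pi h}\mathcal F(\tau,\sigma,-z)$. A nonzero one-point function therefore has integer $h$. Moreover, the trace of $\mathcal O$ at $(E,-Q)$ is $(-1)^h$ times its trace at $(E,Q)$.

Let $r\in\{0,1\}$ be the parity of $h$. Differentiating (4.4) $r$ times at $z=0$ shows that

$$
F_r(\tau,\sigma)=\sum_iC_i\,p_i^r\,e(\tau E_i+\sigma p_i^2)
$$

satisfies (A3) with

$$
w=h-\tfrac12,\qquad\bar w=r+\tfrac12,\qquad\omega=(-i)^{h-r}.\tag{5.1}
$$

The factor $p_i^r$ does not affect (A2), apart from the value of $A$.

We define the mean structure constant at fixed $E_L$ and real $Q$ by

$$
\mathcal C_{\mathcal O}(E_L,Q)=\frac{\sum_{E_{L,i}=E_L}C_i\,(Q_i/Q)^r\,W(\Delta_i)}{\sum_{E_{L,i}=E_L}W(\Delta_i)},\qquad\Delta=E_L+2p^2 .
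$$

The window selects charges near $\pm Q$, with a width of order $\delta/|p|$ in $p$. The two signs contribute equally, so this is the mean over states with charge near $Q$.

**Theorem 4.** *Make the assumptions above.*

*(a) With $N$, $\mathcal L$ and the endpoint prescription of Theorem 1, and with $j$ running over the states in the levels $\mathcal L$,*

$$
\begin{aligned}
\sum_{E_{L,i}=J}C_i\,p_i^r\,W(\Delta_i)={}&(-i)^r\sum_{n\le N}\sqrt{\frac2n}\sum_{j}C_j\,{\rm Kl}_n(J,J_j)\\
&\times\int dp\;p^r\,W(J+2p^2)\,K^{(n)}_{h-\frac12}(J+p^2;E_j)\,e^{4\pi ipp_j/n}+R .
\end{aligned}\tag{5.2}
$$

*The integral is over real $p$ with $J+p^2>0$. The Kloosterman sum is that of $F_r$, and $|R|\le\Delta^Me^{M\sqrt{\Delta/\delta}}$.*

*(b) Suppose that the vacuum consists of two states of charges $\pm Q_{vac}$ which minimize both $E$ and $p^2$, with both minima negative. Suppose that $F_r$ has a dominant level $\chi$. Take $Q_\chi$ and $Q_{vac}$ on the positive imaginary axis, and $Q<0$. In the limit of section 3.2, for $\delta_0\le\delta\le\Delta^\gamma$,*

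$$
\begin{aligned}
\mathcal C_{\mathcal O}={}&(-i)^h\langle\chi|\mathcal O|\chi\rangle\Big(\frac{E_\chi}{E_{vac}}\Big)^{\frac34}\Big(\frac E{-E_\chi}\Big)^{\frac h2}\frac{I_{h-\frac32}(x_\chi)}{I_{-\frac32}(x_{vac})}\\
&\times e^{-\frac{4\pi i}k(Q_\chi-Q_{vac})Q}\,\big[1+O(\delta^2/\Delta)\big],
\end{aligned}\tag{5.3}
$$

*where $x_j=4\pi\sqrt{-E_jE}$. If $\chi$ is degenerate, $\langle\chi|\mathcal O|\chi\rangle$ denotes the trace at $(E_\chi,Q_\chi)$.*

**Proof.** For the weights (5.1), the second kernel is elementary. From (3.2),

$$
K^{(n)}_{1/2}(p^2;p_j^2)=\sqrt{\frac2n}\,\frac{\cos(4\pi pp_j/n)}{|p|},\qquad
K^{(n)}_{3/2}(p^2;p_j^2)=\sqrt{\frac2n}\,\frac{\sin(4\pi|p|p_j/n)}{p_j}.
$$

Apply Theorem 1 to $F_r$ and substitute $\Delta'=J+2p^2$. Extending the integral to both signs of $p$ converts the cosine or sine into the exponential in (5.2). This proves (a).

For (b), apply Corollary 2 to $F_r$. The level $\chi$ contains the charges $\pm p_\chi$, whose coefficients differ by $(-1)^h$. The numerator of $\mathcal C_{\mathcal O}$ is therefore

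$$
\frac{\delta}{\sqrt2\,|p|}\,(-i)^h\langle\chi|\mathcal O|\chi\rangle\,K^{(1)}_{h-\frac12}(E;E_\chi)\Big(e^{4\pi ipp_\chi}+(-1)^he^{-4\pi ipp_\chi}\Big)\big[1+O(\delta^2/\Delta)\big].
$$

The denominator is the case $h=0$, $\chi=vac$. For $Q<0$ the second exponential is exponentially smaller than the first. Using $pp_j=-QQ_j/k$ and (3.2) gives (5.3). ∎

The large-argument expansion of the Bessel functions now yields

$$
\mathcal C_{\mathcal O}=\mathcal C_{\mathcal O}^{\rm SX}\left[1-\frac{(h-1)(h-2)}{2x_\chi}+\frac1{x_{vac}}+O\Big(\frac{\delta^2}\Delta\Big)\right].\tag{5.4}
$$

At fixed $\delta$, this proves (1.1) together with its correction of order $E^{-1/2}$, with an error $O(1/E)$. If the window integrals $\mathcal T^{(1)}$ are kept unexpanded, Corollary 2 makes the relative error exponentially small. Equation (5.2) then supplies the exponentially small terms.

### 5.2 Matching in AdS$_3$/WCFT

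Consider a term of (5.2) with $E_j<0$ and $p_j$ imaginary. Its exponent is

$$
\frac{4\pi}n\Big(\sqrt{-E_jE}+|p_j||p|\Big)=\frac{S_{BH}-S_j}n .
$$

By (3.14), the weight of $\mathcal O$ contributes $E^{h/2}\propto T_u^h$ and no power of $T_v$. This is (2.2) with $\ell m_{\mathcal O}=s_{\mathcal O}=h$. The probe of equal mass and spin found in [1] thus accounts for the exponent and the dependence on $T_u,T_v$ of the tadpole on every $SL(2,\mathbb Z)$ black hole. We have not computed the one-loop normalization or the multiplier $\nu_{n,d}$ in the bulk.

The expansion also changes the rule for choosing $\chi$. The leading state maximizes $\Lambda_j$, or equivalently minimizes the worldline action on the given black hole. This choice depends on $T_u/T_v$. For example, levels with $(E_j,p_j^2)=(-2,-1)$ and $(-1,-2)$ exchange dominance at $T_u=T_v$, although the first always has the smaller $L_0$. At such a crossing, both terms of (5.2) must be kept.

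In summary, modular covariance in the charge basis fixes the structure constants at each angular momentum up to $\Delta^{O(1)}\exp O(\sqrt{\Delta/\delta})$. The estimates hold at fixed central charge and fixed $h$, for smooth windows, and the averages include descendants as in [1]. We do not know whether the exponent of the remainder is optimal.

## Appendix A: completing the Farey arcs

Let $j\in\mathcal L$, so that $|E_j|,|\bar E_j|\le21a\lambda^2$. We bound the integral of $e(-\theta J)G_j$ over the complement of the arc, with the weights in $G_j$ shifted by $\zeta$.

Outside the arc, $|\theta|\ge1/2nN$. By (3.7), $|s|,|\bar s|\ge|\theta|/2\geq1/4nN$, and hence

$$
0<\mu,\bar\mu\le16yN^2\le4 .
$$

The exponential in $G_j$ is then at most $e^{16\pi a}$. With $L=4\lambda^2$, the region $|\theta|\le L$ contributes $\Delta^{O(1)}$, and this contribution is entire in $\zeta$.

For complex $\theta$ with $|\theta|\ge L/2$, we have $|(y-it)/\theta|\le\frac14$, and $E_j/s$ and $\bar E_j/\bar s$ are bounded. Cauchy's estimate therefore gives, on each half line $\pm\theta\ge L$,

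$$
G_j=(n|\theta|)^{-w-\bar w-2\zeta}\sum_{l\ge0}g_l^\pm\Big(\frac L{2|\theta|}\Big)^l,\qquad g_l^\pm=O(1).
$$

The coefficients are entire in $\zeta$, and the bound is locally uniform in $\zeta$. The $l$-th term integrates to $\Delta^{O(1)}2^{-l}$ times

$$
\int_1^\infty d\xi\;\xi^{-w-\bar w-2\zeta-l}\,e(\mp JL\xi).
$$

For $\zeta$ near zero this integral is bounded by one, except for finitely many $l$. For those $l$ there are two cases.

- If $J\ne0$, repeated integration by parts continues it to an entire function of $\zeta$. The bound is uniform, because nonzero elements of $\mathbb Z+\alpha$ stay away from zero.
- If $J=0$, it equals $1/(w+\bar w+2\zeta+l-1)$.

The tails are thus meromorphic in $\zeta$ and bounded by $\Delta^{O(1)}$ on a small fixed circle around $\zeta=0$. Their constant term, being the mean over that circle, has the same bound. The integral over the arc itself is entire in $\zeta$. So the identity "arc = full line − tails", valid at large ${\rm Re}\,\zeta$, continues to the statement used in section 3.1.

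## Appendix B: proof of Corollary 2

Let $\Phi_w(X)=\sum_mX^m/(m!\,\Gamma(w+m))$ be the series in (3.2). Standard Bessel estimates give, for real $X$ and locally uniformly in $w$,

$$
|\Phi_w(X)|\le(2+|X|)^{O(1)}e^{2\sqrt{X_+}} .
$$

The same holds for derivatives, since $\Phi_w'=\Phi_{w+1}$. Split each integral (3.4) into a core $|\Delta'-\Delta|\le\varepsilon\Delta$ and its complement. Here $\varepsilon$ is small enough that the core avoids the lower endpoint.

*Outside the core.* The kernels and the exponential factor in $W$ grow at most as $\exp O(\sqrt{\Delta+\Delta'})$. By (3.11), the window decays as

$$
\exp\big[-c_\varepsilon(\Delta+\Delta')^{\kappa(1-\gamma)}\big],\qquad c_\varepsilon>0 .
$$

Since $\kappa(1-\gamma)>\frac12$, this part is $O(1)$. The endpoint prescription involves finitely many derivatives of the same functions and obeys the same bound.

*Subleading terms.* On the core, the exponent (3.12) changes by $O(\varepsilon\sqrt\Delta)$, uniformly in $j$. Hence

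$$
|\mathcal T_j^{(n)}|\le\Delta^{O(1)}\exp\big[\Lambda_j/n+O(\varepsilon\sqrt\Delta)+O(\lambda)\big].
$$

Recall that $\sum_{\mathcal L}|C_j|\le e^{O(\lambda)}$ and $\lambda\le\sqrt{\Delta/\delta_0}$. All terms with $(n,j)\ne(1,\chi)$, together with the remainder in (3.5), are then bounded by

$$
\Delta^{O(1)}\exp\Big[\Lambda_\chi-\big(g-O(\varepsilon)-O(\delta_0^{-1/2})\big)\sqrt\Delta\Big].\tag{B.1}
$$

Choose $\varepsilon$ small and $\delta_0$ large, so that the coefficient in parentheses exceeds $2g/3$.

*The leading term.* For $(n,j)=(1,\chi)$, put $\Delta'=\Delta+\delta x$. Let $f(x)$ be the product of the two kernels and $e^{-2\pi y\delta x}$, divided by its value at $x=0$. On the core,

$$
(\log f)'=O(\delta/\sqrt\Delta),\qquad(\log f)''=O(\delta^2/\Delta).
$$

Taylor's theorem gives

$$
|f(x)-1-f'(0)x|\le O(\delta^2/\Delta)\,x^2\,e^{O(\delta|x|/\sqrt\Delta)}.
$$

Because $|x|\le\Delta/\delta$,

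$$
\delta|x|/\sqrt\Delta\le\delta^\kappa\Delta^{\frac12-\kappa}|x|^\kappa=o(1)\,|x|^\kappa .
$$

The right side of the Taylor bound is therefore integrable against $\varphi$, with integral $O(\delta^2/\Delta)$. The linear term drops out because $\varphi$ is even. We obtain

$$
\mathcal T_\chi^{(1)}=\frac\delta2K_w^{(1)}(E;E_\chi)K_{\bar w}^{(1)}(\bar E;\bar E_\chi)\big[1+O(\delta^2/\Delta)\big].
$$

By (3.14) this is at least $\Delta^{-O(1)}e^{\Lambda_\chi}$. Comparison with (B.1) proves both equalities in (3.13). ∎
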